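\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\NN{\mathbb N}
\newcommand\TT{\mathbb T}
\newcommand\lieg{{\mathfrak g}}
\newcommand\liek{{\mathfrak k}}
\newcommand\liep{{\mathfrak p}}
\newcommand\liea{{\mathfrak a}}
\newcommand\liem{{\mathfrak m}}
\newcommand\lien{{\mathfrak n}}
\newcommand\liet{{\mathfrak t}}
\newcommand\al{\alpha}
\newcommand\ld{\lambda}
\newcommand\Ld{\Lambda}
\newcommand\eps{\varepsilon}
\newcommand\cA{{\mathcal A}}
\newcommand\cD{{\mathcal D}}
\newcommand\cF{{\mathcal F}}
\newcommand\cH{{\mathcal H}}
\newcommand\cL{{\mathcal L}}
\newcommand\cM{{\mathcal M}}
\newcommand\cP{{\mathcal P}}
\newcommand\tp{{\mathrm{top}}}
\newcommand\End{\operatorname{End}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\tr{\operatorname{tr}}
\newcommand\diag{\operatorname{diag}}
\newcommand\SU{{\mathrm{SU}}}
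\newcommand\SO{{\mathrm{SO}}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand\rmk[1]{\medskip\par\noindent{\em #1. }\ignorespaces}

\title[Spherical functions of arbitrary type]{\sc Matrix valued spherical
functions of arbitrary type on compact symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the spherical functions of every $K$-type on every simply
connected compact symmetric space $G/K$ in terms of classical special
functions. The multiplicities of a $K$-type in all the representations of $G$
are shown to be governed by a finite list of highest weights. As a consequence,
after division by a fixed matrix function the spherical functions become
matrix valued orthogonal polynomials in as many variables as the rank. These
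polynomials are eigenfunctions of differential operators with polynomial
coefficients, they satisfy recursion relations in the degree, and they are
obtained from the Jacobi polynomials of Heckman and Opdam by an explicit
product of first order operators. In rank one every $K$-type gives a solution of
the matrix Bochner problem, and the spherical functions are expressed by
terminating matrix hypergeometric series. The general theory was previously
confined to $K$-types which occur at most once in each irreducible
representation of $G$.
\end{abstract}
\maketitle

\section{Introduction and statement of results}\label{statements}

Let $G$ be a compact simply connected Lie group, $K$ the group of fixed points
of an involution of $G$, and $r$ the rank of the symmetric space $G/K$. Fix a
finite dimensional unitary representation $(V,\tau)$ of $K$. We want to describe
the functions
\begin{equation}\label{coeff}
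\Phi(g)=T\,\pi_\Ld(g)\,T'^*,\qquad T,T'\in\Hom_K(V_\Ld,V),
\end{equation}
where $(V_\Ld,\pi_\Ld)$ is the irreducible representation of $G$ of highest
weight $\Ld$. They satisfy $\Phi(k_1gk_2)=\tau(k_1)\Phi(g)\tau(k_2)$, and they are
eigenfunctions of the biinvariant differential operators on $G$. If $\tau$ is
irreducible and occurs $m$ times in $V_\Ld$, they span the same space as the $m^2$
blocks of an irreducible spherical function of type $\tau$ and height $m$. All
irreducible spherical functions arise in this way \cite{T1}.

For trivial $\tau$ one gets the Jacobi polynomials of Heckman and Opdam
\cite{V,HO}. Gr\"unbaum, Pacharoni and Tirao \cite{GPT} asked what becomes of this
link with classical analysis when $\dim V>1$, and worked out the case of the
complex projective plane. There one divides $\Phi$ by a fixed matrix function,
and the quotients are polynomials which solve a system of hypergeometric type and
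obey a recursion in the degree. The general results obtained since then
assume that all heights are one. Among irreducible $G/K$ this holds for all types
only on the spheres and the complex projective spaces. Here we answer the
question with no assumption on the rank, the type or the height.

The weights $\Ld$ with $V_\Ld^K\neq0$ form a monoid $\Gamma$ with free generators
$\mu_1,\dots,\mu_r$. In Section \ref{param} we prove that there is a finite list of
dominant weights $b_j$, the \emph{bottom} of $V$, such that for every $\Ld$
\begin{equation}\label{mult}
\dim\Hom_K(V_\Ld,V)=\#\{\,j:\Ld\in b_j+\Gamma\,\}.
\end{equation}
More precisely, all these spaces have compatible bases (Theorem \ref{bottom}).
This is the point where higher heights make a difference. As $\Ld$ runs through a
coset of $\ZZ\Gamma$, the spaces $\Hom_K(V_\Ld,V)$ give $r$ filtrations of one
vector space, and three or more filtrations need not have a common adapted basis.
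In fact \eqref{mult} fails for some Gelfand pairs which are not symmetric.

In Section \ref{reduction} we attach a function $\Phi_p$ of the form \eqref{coeff}
to each pair $p=(j,k)$ with $b_j-b_k\in\ZZ\Gamma$. Let $\Phi_0$ be the row of these
$N$ functions and $x_i$ the zonal spherical function of weight $\mu_i$. Theorem
\ref{poly} states that the functions \eqref{coeff} are spanned, for each $\Ld$, by
products
$$\Phi_0\,P_{d,p}(x_1,\dots,x_r),\qquad d\in\NN^r,\quad \NN=\{0,1,2,\dots\},$$
where $P_{d,p}=x^de_p+\cdots$ is a polynomial with values in $\CC^N$. The
$P_{d,p}$ are characterized as eigenfunctions of a second order operator with
polynomial coefficients.

In Section \ref{inner} we show that $N=\dim\End_M(V)$, where $M$ is the
centralizer in $K$ of a Cartan subspace. The orthogonality weight is the Jacobi
weight times a matrix polynomial whose determinant vanishes only on the
discriminant (Theorem \ref{weight}).

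Section \ref{formula} gives a closed formula. The function $\Phi_0P_{d,p}$ is
obtained by applying to a single Heckman--Opdam polynomial a product of explicit
first order operators, whose number does not depend on $d$ (Theorem \ref{closed}).
The formula holds for all $d$, and it can be inverted. Section \ref{bispectral}
contains the recursion relations in $d$, whose coefficients are rational functions
for large $d$.

In Section \ref{rankone} we assume $r=1$ and prove more. For every $V$ there is a
choice of $\Phi_0$ which turns the Casimir operator into Tirao's matrix
hypergeometric operator \cite{T2},
$$y(1-y)\frac{d^2}{dy^2}+(C_0-yC_1)\frac{d}{dy}-C_2,$$
and the spherical functions into a sequence of orthogonal matrix polynomials of
degrees $0,1,2,\dots$ (Theorem \ref{classical}). Thus all $K$-types of the
quaternionic projective spaces and of the Cayley plane give solutions of the matrix
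Bochner problem, for which see \cite{CY}. The proof uses a grading of $V$ that
satisfies a transversality condition like the one in Hodge theory.

The first example of this kind is due to Koornwinder \cite{Ko}, and \cite{GPT} was
extended to a class of types on $P_n(\CC)$ in \cite{PT}. For types of height one,
Heckman and van Pruijssen \cite{HP} treated the Gelfand pairs of rank one; the word
``bottom'' is theirs, and the hypergeometric operator for these types is studied in
\cite{PR}. Higher rank was treated by van Pruijssen \cite{P}, by Koelink, van
Pruijssen and Rom\'an \cite{KPR}, and by Pezzini and van Pruijssen \cite{PP}. The
passage from a bottom to polynomials in Section \ref{reduction} follows these
papers. For the recent classification of the types of height one on Hermitian spaces
see \cite{HZZ}.

For arbitrary types, the multiplicity spaces were described in \cite{Wa,K2,C}, and
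the freeness of the functions on $G/K$ over the invariants is due to Richardson
\cite{R}. Neither result provides a basis made of spherical functions. Our proof of
\eqref{mult} uses the disjointness of the supports of the $\mu_i$, a condition which
Panyushev \cite{Pa} introduced to prove a closely related equidimensionality
theorem; see also \cite{A}. When $G=K\times K$, Theorem \ref{bottom} amounts to the
existence of good bases \cite{GZ,M}, and for quantum symmetric pairs a related
compatibility appears in \cite{W}. The idea of Section \ref{formula}, to tensor with
a fixed representation and project by means of the Casimir operator, is that of the
translation principle \cite{K1}.

Two limitations should be pointed out. We give no combinatorial rule for the $b_j$;
they have to be read off from \eqref{mult}. Also, for $r>1$ the lower terms of
$P_{d,p}$ are lower in the dominance order, and we do not claim that they have
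lower total degree.

\section{Spherical functions}\label{spherical}

Let $\theta$ be the involution and $\lieg=\liek\oplus\liep$ the decomposition of the
Lie algebra of $G$, with the inner product opposite to the Killing form. Let
$\liea\subset\liep$ be maximal abelian, $A=\exp\liea$, and $M$ the centralizer of $A$
in $K$. Let $\TT$ be a maximal torus with Lie algebra $\liet=\liet_M\oplus\liea$,
$\liet_M\subset\liem$. Weights and roots are real linear forms, $\exp H$ acting on a
vector of weight $\nu$ by $e^{i\nu(H)}$. Forms on $\liea$ are extended by zero on
$\liet_M$. We fix compatible positive systems for the roots and for the restricted
roots $\Sigma$, and we write $\nu\le\Ld$ if $\Ld-\nu$ is a sum of positive roots. Let
$\lien\subset\lieg_\CC$ be the sum of the positive restricted root spaces, and
$v_\Ld\in V_\Ld$ a unit highest weight vector.

Elements of $\lieg$ act as left invariant vector fields. The Casimir operator
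$\Delta=\sum X_s^2$, where $\{X_s\}$ is an orthonormal basis of $\lieg$, acts on the
matrix coefficients of $V_\Ld$ by $-c(\Ld)$, where
$c(\nu)=\langle\nu,\nu+2\rho\rangle$. We recall that
\begin{equation}\label{ineq}
c(\nu)<c(\Ld)\quad\text{for every weight $\nu\neq\Ld$ of $V_\Ld$},
\end{equation}
in particular for every dominant $\nu<\Ld$. The components of $V_\Ld\otimes V_{\Ld'}$
have highest weights $\Ld+\nu$, with $\nu$ a weight of $V_{\Ld'}$, and $\Ld+\Ld'$
occurs exactly once.

By the Cartan--Helgason theorem (\cite{H}, Ch.~V, \S4), $\Gamma$ consists of the
dominant weights which are trivial on $\TT\cap K$. These are the forms $\mu$ on $\liea$
with $\langle\mu,\al\rangle/\langle\al,\al\rangle\in\NN$ for all $\al\in\Sigma^+$. For
$\mu\in\Gamma$ the space $V_\mu^K$ is a line which is not orthogonal to $v_\mu$, and
$M$ fixes $v_\mu$. The generator $\mu_i$ is orthogonal to all simple restricted roots
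but the $i$-th. Let $\xi_i$ be a $K$-invariant linear form of norm one on $V_{\mu_i}$,
and put
$$x_i(g)=\xi_i\,\pi_{\mu_i}(g)\,\xi_i^*,\qquad
\mu(d)=\textstyle\sum_id_i\mu_i\quad(d\in\ZZ^r).$$
The \emph{support} of $\mu_i$ is the set of simple roots of $\lieg_\CC$ not orthogonal
to it. A simple root restricts to zero or to a simple restricted root, and therefore
\emph{the supports of $\mu_1,\dots,\mu_r$ are pairwise disjoint}.

The \emph{class} of a weight is its coset modulo $\ZZ\Gamma$. Let $V_\Ld^\tp$ be the
subspace of $V_\Ld$ on which $\liea$ acts with weight $\Ld|_\liea$. It is the space of
$\lien$-invariants, and it is an irreducible $M$-module.

\begin{lem}\label{top}
The restriction map $\Hom_K(V_\Ld,V)\to\Hom_M(V_\Ld^\tp,V)$ is injective. The
$M$-modules $V_\Ld^\tp$ and $V_{\Ld'}^\tp$ are equivalent if and only if $\Ld$ and
$\Ld'$ are in the same class.
\end{lem}
\begin{proof}
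Since $\lieg_\CC=\liek_\CC+\liea_\CC+\lien$, the vector $v_\Ld$ generates $V_\Ld$
under $K$. This gives the first assertion. For $\mu\in\Gamma$ we have
$V_{\Ld+\mu}^\tp=V_\Ld^\tp\otimes v_\mu$ inside $V_\Ld\otimes V_\mu$, so the $M$-type
depends only on the class. Conversely, if the two modules are equivalent, comparing
their highest weight lines shows that $\Ld-\Ld'$ is trivial on $\TT\cap K$. Then
$\Ld-\Ld'+\mu(d)$ is dominant for large $d$, and so it lies in $\Gamma$.
\end{proof}

Let $E_\Ld$ be the span of the functions \eqref{coeff}. If $\{T_j\}$ is a basis of
$\Hom_K(V_\Ld,V)$, the functions $T_j\pi_\Ld T_k^*$ form a basis of $E_\Ld$. The sum
$E(V)=\bigoplus_\Ld E_\Ld$ is the space of all representative functions
$\Phi:G\to\End(V)$ with $\Phi(k_1gk_2)=\tau(k_1)\Phi(g)\tau(k_2)$. It is an orthogonal
sum for the inner product $\langle\Phi,\Psi\rangle=\int_G\tr(\Phi\Psi^*)\,dg$, and we
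denote by $\Pi_\Ld$ the projection onto $E_\Ld$. Since $G=KAK$, a function in $E(V)$
is determined by its restriction to $A$, which takes values in $\End_M(V)$.

Let $R$ be the list of positive restricted roots, each repeated according to its
multiplicity. Choose orthonormal vectors $Z_\al\in\liek$, $Y_\al\in\liep$ ($\al\in R$)
with $[H,Z_\al]=\al(H)Y_\al$ and $[H,Y_\al]=-\al(H)Z_\al$ for $H\in\liea$. At
$a=\exp H$ we write $\sin\al$ for $\sin\al(H)$, and so on, and we call $a$
\emph{regular} if no $\sin\al$ vanishes. We have
\begin{equation}\label{Ad}
\Ad(a^{-1})Z_\al=\cos\al\;Z_\al-\sin\al\;Y_\al .
\end{equation}
This leads to the well known expression (see \cite{CM}) for $\Delta$ at regular points,
\begin{equation}\label{radial}
\begin{split}
\Delta\Phi={}&\Delta_\liea\Phi+\sum_{\al\in R}\cot\al\;\partial_\al\Phi
+\tau(\Delta_\liem)\Phi\\
&+\sum_{\al\in R}\frac{\tau(Z_\al)^2\Phi+\Phi\,\tau(Z_\al)^2
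-2\cos\al\;\tau(Z_\al)\Phi\,\tau(Z_\al)}{\sin^2\al}.
\end{split}
\end{equation}
Here $\Delta_\liea$ and $\Delta_\liem$ are the sums of the squares of orthonormal bases
of $\liea$ and $\liem$, and $\partial_\al$ is the derivative along the vector of $\liea$
dual to $\al$.

\section{Parametrization of the spherical functions}\label{param}

Let $G_\CC$ be the complexification of $G$, $\mathbf B$ the Borel subgroup defined by
the positive roots, and $\mathbf N$ its unipotent radical. Let $\cA$ be the algebra of
regular functions on $G_\CC$ which are right invariant under $\mathbf N$. It is graded
by the dominant weights, the part of weight $\Ld$ being formed by the functions
$g\mapsto\xi(\pi_\Ld(g)v_\Ld)$, $\xi\in V_\Ld^*$. The left $K$-invariants in $\cA$ form
the polynomial ring $\CC[f]$ generated by
$$f_i(g)=\xi_i(\pi_{\mu_i}(g)v_{\mu_i}),\qquad i=1,\dots,r.$$

We need two known facts. First, $\cA$ is finitely generated and Cohen--Macaulay
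\cite{KR,G}. Second, let $\omega_\beta$ be the fundamental weight of the simple root
$\beta$, and for a set $I$ of simple roots put
$v_I=\sum_{\beta\notin I}v_{\omega_\beta}\in\bigoplus_\beta V_{\omega_\beta}$. Then
$\operatorname{Spec}\cA$ is the closure of $G_\CC v_\emptyset\simeq G_\CC/\mathbf N$,
and it is the union of the orbits $G_\CC v_I$ \cite{VP}.

\begin{prop}\label{regular}
The sequence $f_1,\dots,f_r$ is regular in $\cA$.
\end{prop}
\begin{proof}
We begin by showing that for $S\subset\{1,\dots,r\}$ each irreducible component $Z$ of
$\{g\in G_\CC:f_i(g)=0,\ i\in S\}$ has codimension $n\ge|S|$. The set $Z$ is right
stable under $\mathbf B$. Let $\mathbf P_\beta\supset\mathbf B$ be the minimal parabolic
subgroup of the simple root $\beta$. These subgroups generate $G_\CC$, so if
$Z\neq G_\CC$ there is a $\beta$ with $Z\mathbf P_\beta\neq Z$. Since
$\mathbf P_\beta/\mathbf B$ is a projective line, $Z\mathbf P_\beta$ is closed,
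irreducible, right stable under $\mathbf B$, and of dimension $\dim Z+1$. Repeating
this step we get
$$G_\CC=Z\,\mathbf P_{\beta_1}\cdots\mathbf P_{\beta_n}.$$
If $\beta$ is not in the support of $\mu_i$, then $\mathbf P_\beta$ preserves the line
$\CC v_{\mu_i}$, and hence the zero set of $f_i$. As $f_i\neq0$, the support of each
$\mu_i$, $i\in S$, must contain one of $\beta_1,\dots,\beta_n$. The supports are
disjoint, so $n\ge|S|$.

Now consider an orbit $G_\CC v_I$. The stabilizer of $v_I$ contains $\mathbf N$ and the
images of the coroots of $I$, so the orbit has codimension at least $|I|$ in
$\operatorname{Spec}\cA$. Let $S$ be the set of those $i$ for which the support of
$\mu_i$ does not meet $I$. By disjointness $|S|\ge r-|I|$. For $i\in S$ the function
$f_i$ is a polynomial in the coordinates of the $V_{\omega_\beta}$ with
$\beta\notin I$, and therefore its value at $gv_I$ is $f_i(g)$. By the first part,
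these $f_i$ cut out a subset of codimension at least $|S|$ in $G_\CC v_I$. Hence the
common zeros of $f_1,\dots,f_r$ have codimension at least $r$ in
$\operatorname{Spec}\cA$. The proposition follows because $\cA$ is Cohen--Macaulay.
\end{proof}

Put $\cM=\bigoplus_\Ld\Hom_K(V_\Ld,V)$. By sending $T$ to the function
$g\mapsto T\pi_\Ld(g)v_\Ld$ we identify $\cM$ with $(\cA\otimes V)^K$, which is a graded
$\CC[f]$-module. Explicitly,
\begin{equation}\label{cartan}
f_iT=(T\otimes\xi_i)\circ\iota,
\end{equation}
where $\iota:V_{\Ld+\mu_i}\to V_\Ld\otimes V_{\mu_i}$ is the isometric $G$-map taking
$v_{\Ld+\mu_i}$ to $v_\Ld\otimes v_{\mu_i}$.

\begin{thm}\label{bottom}
There are finitely many dominant weights $b_j$ and maps $T_j\in\Hom_K(V_{b_j},V)$
such that, for every dominant weight $\Ld$, the maps
$$T_j^\Ld=f^dT_j,\qquad\text{with }\Ld=b_j+\mu(d),\quad d\in\NN^r,$$
form a basis of $\Hom_K(V_\Ld,V)$. In particular \eqref{mult} holds.
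\end{thm}
\begin{proof}
Let $\cA_0$ be a graded $K$-stable complement of the ideal $(f_1,\dots,f_r)$. The
algebra $\cA$ is positively graded and the $f_i$ form a homogeneous regular sequence,
so multiplication $\CC[f]\otimes\cA_0\to\cA$ is bijective. Thus
$\cM=\CC[f]\otimes(\cA_0\otimes V)^K$. By Hilbert's finiteness theorem $\cM$ is finitely
generated over $\cA^K=\CC[f]$. So $(\cA_0\otimes V)^K$ is finite dimensional, and we take
for $\{T_j\}$ a homogeneous basis of it.
\end{proof}

The list of the $b_j$ does not depend on any choice, since \eqref{mult} gives
$$\sum_je^{b_j}=\prod_{i=1}^r(1-e^{\mu_i})\sum_\Ld\dim\Hom_K(V_\Ld,V)\,e^\Ld .$$

\rmk{Example} For $(G,K)=(\SU(3),\SO(3))$ we have $\mu_i=2\omega_i$. Let $V$ be
irreducible of dimension $2\ell+1$. By Elliott's branching rule \cite{E} the bottom
consists of the weights $u\omega_1+v\omega_2$ with $u+v=\ell$, and of those with
$u+v=\ell+1$, $u,v\ge1$. For $\ell=2$ the weights $2\omega_1$ and $2\omega_2$ are in the
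same class, and the height is already two for $\Ld=2\omega_1+2\omega_2$.

\rmk{Remark} The theorem is not a formal consequence of being a Gelfand pair. Take
$G=\SU(2)^3$, $K$ the diagonal subgroup, and $V=\CC^2$. The monoid $\Gamma$ is freely
generated by the weights $\omega_i+\omega_j$, $i<j$, whose supports overlap. A bottom
would contain $\omega_1,\omega_2,\omega_3$, and then \eqref{mult} would give
multiplicity at least three in $\CC^2\otimes\CC^2\otimes\CC^2$. The true multiplicity
is two.

\section{Reduction to $r$ variables}\label{reduction}

Let $\cP$ be the set of pairs $p=(j,k)$ such that $b_j$ and $b_k$ are in the same class,
and let $N=|\cP|$. Since $\Gamma$ is a free monoid, for $p\in\cP$ there is a unique weight
$b_p$ with
$$(b_j+\Gamma)\cap(b_k+\Gamma)=b_p+\Gamma .$$
For $\Ld\in b_p+\Gamma$ we define
$$\Phi_p^\Ld(g)=T_j^\Ld\,\pi_\Ld(g)\,(T_k^\Ld)^*,\qquad\Phi_p=\Phi_p^{b_p}.$$
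By Theorem \ref{bottom} the $\Phi_p^\Ld$ with a given $\Ld$ form a basis of $E_\Ld$. Let
$\{e_p\}$ be the standard basis of $\CC^N$. For a polynomial $P=\sum P_pe_p$ in $r$
variables we put $\Phi_0P=\sum_pP_p(x)\Phi_p$. The \emph{weight} of the monomial $x^de_p$
is $b_p+\mu(d)$.

\begin{thm}\label{poly}
\begin{enumerate}
\item[i)] The map $P\mapsto\Phi_0P$ is a bijection of $\CC[x]^N$ onto $E(V)$.
\item[ii)] If $\Ld=b_p+\mu(d)$, then $\Phi_p^\Ld=\Phi_0P_{d,p}$, where
\begin{equation}\label{monic}
P_{d,p}=x^de_p+\text{a combination of monomials of weights}<\Ld .
\end{equation}
\item[iii)] Under this bijection each biinvariant differential operator on $G$ becomes a
matrix differential operator with polynomial coefficients, having every $P_{d,p}$ as an
eigenfunction. The operator $\Delta$ becomes
\begin{equation}\label{D}
D=L+2\sum_{i=1}^rA_i(x)\frac{\partial}{\partial x_i}-\diag\big(c(b_p)\big),
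\end{equation}
where $L$ is the scalar operator induced by $\Delta$ on $\CC[x]$ and the $A_i$ are matrix
polynomials. The only eigenfunction of $D$ of the form \eqref{monic} is $P_{d,p}$.
\end{enumerate}
\end{thm}
\begin{proof}
We have
$$x_i\,\Phi_p^\Ld=(T_j^\Ld\otimes\xi_i)\,(\pi_\Ld\otimes\pi_{\mu_i})\,
(T_k^\Ld\otimes\xi_i)^* .$$
Decomposing the tensor product and using \eqref{cartan} we get
\begin{equation}\label{pieri}
x_i\,\Phi_p^\Ld\in\Phi_p^{\Ld+\mu_i}+\sum_\nu E_{\Ld+\nu},
\end{equation}
where $\nu$ runs over the weights of $V_{\mu_i}$ other than $\mu_i$. By induction on $d$,
$$x^d\Phi_p\in\Phi_p^\Ld+\sum_{\Ld'<\Ld}E_{\Ld'},\qquad\Ld=b_p+\mu(d).$$
There are finitely many dominant weights below a given one, so this triangular system
can be inverted. This proves i) and ii). The case $V=\CC$ shows that $\CC[x]$ is the
algebra of $K$-biinvariant representative functions.

A biinvariant operator of order $n$ preserves $E(V)$ and is a scalar on each $E_\Ld$. Its
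$(n+1)$-fold commutators with multiplications by the $x_i$ vanish, so on $\CC[x]^N$ it is
a differential operator with polynomial coefficients. The function
$$\sum_s(X_sx_i)(X_s\Phi_p)=\tfrac12\big(\Delta(x_i\Phi_p)-x_i\Delta\Phi_p
-(\Delta x_i)\Phi_p\big)$$
lies in $E(V)$. Hence there are matrix polynomials $A_i$ with
\begin{equation}\label{pearson}
\sum_s(X_sx_i)(X_s\Phi_0)=\Phi_0A_i(x),
\end{equation}
and \eqref{D} follows from the Leibniz rule. Finally, an eigenfunction of the form
\eqref{monic} has eigenvalue $-c(\Ld)$, and it differs from $P_{d,p}$ by an element of
$\sum_{\Ld'<\Ld}E_{\Ld'}$. On this space $\Delta+c(\Ld)$ is injective by \eqref{ineq}.
\end{proof}

When $V=\CC$ we write $\varphi_d$ for the polynomial $P_{d,p}$. Up to a constant it is the
zonal spherical function of weight $\mu(d)$. Thus its restriction to $A$ is a multiple of
the Heckman--Opdam polynomial for the root system $2\Sigma$, with half the multiplicities
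of $\Sigma$, and $L$ is their second order operator \cite{HO}.

\section{The inner product}\label{inner}

The functions $x_i(\exp H)$ generate the Weyl group invariant exponential polynomials of
the root system $\{2\al:\al\in\Sigma,\ 2\al\notin\Sigma\}$. Therefore (see \cite{V})
$H\mapsto x(\exp H)$ maps $\liea_\CC$ onto $\CC^r$, and its Jacobian is a nonzero multiple
of
$$J(H)=\prod_{\al\in\Sigma^+,\ 2\al\notin\Sigma}\sin\al(H).$$
The square of $J$ is a polynomial $\delta(x)$, the discriminant. Let $dm$ be the image
under $x$ of the Haar measure of $G$. It is the Jacobi measure, that is, the image of a
multiple of $\prod_{\al\in R}|\sin\al|\,da$ (\cite{H}, Ch.~I, \S5).

The functions $W_{qp}=\tr(\Phi_q^*\Phi_p)$ are $K$-biinvariant, so they are the entries of
a matrix polynomial $W(x)$, and
$$\langle\Phi_0P,\Phi_0P'\rangle=\int P'(x)^*\,W(x)\,P(x)\,dm(x).$$

\begin{thm}\label{weight}
\begin{enumerate}
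\item[i)] We have $N=\dim\End_M(V)$. For every regular $a\in A$ the $\Phi_p(a)$ form a
basis of $\End_M(V)$, and so $W(x(a))$ is positive definite.
\item[ii)] The polynomial $\det W$ divides a power of $\delta$.
\item[iii)] For each $\Ld$ let $\{S_j^\Ld\}$ be obtained by orthonormalizing $\{T_j^\Ld\}$.
Let $Q_d$ be the $N\times N$ matrix polynomial whose column $p=(j,k)$ corresponds to
$S_j^\Ld\pi_\Ld(S_k^\Ld)^*$, $\Ld=b_p+\mu(d)$. Then $\int Q_d^*\,W\,Q_{d'}\,dm$ is zero for
$d\neq d'$ and is diagonal and positive for $d=d'$. Moreover
$$DQ_d=-Q_d\,\diag\big(c(b_p+\mu(d))\big).$$
\end{enumerate}
\end{thm}
\begin{proof}
For each class, identify all the modules $V_\Ld^\tp$ isometrically with one $M$-module
$\sigma$. Let $t_j\in\Hom_M(\sigma,V)$ be the restriction of $T_j$. By \eqref{cartan} the
restriction of $T_j^\Ld$ is a nonzero multiple of $t_j$. Taking $\Ld$ large, Lemma
\ref{top} shows that the $t_j$ of one class are linearly independent, and that different
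classes have inequivalent $\sigma$. So the $N$ maps $t_jt_k^*$, $(j,k)\in\cP$, are linearly
independent in $\End_M(V)$.

Next choose $a\in A$ such that $a^2$ generates a dense subgroup. If $k_1ak_2=a$, then
$a^{-1}k_1a\in K$. Applying $\theta$ we see that $k_1$ commutes with $a^2$, so
$k_1=k_2^{-1}\in M$. Hence for $S\in\End_M(V)$ the function
$k_1ak_2\mapsto\tau(k_1)S\tau(k_2)$ is well defined on $KaK$. Extend it continuously to
$G$, approximate it by representative functions, and average over $K\times K$. We find
that the values at $a$ of the elements of $E(V)$ are dense in $\End_M(V)$. Therefore the
$\Phi_p(a)$ span this space, and $N=\dim\End_M(V)$.

Let $\psi(H)$ be the determinant of the $\Phi_p(\exp H)$ in an orthonormal basis of
$\End_M(V)$. It is an entire function on $\liea_\CC$. If $H=-isH_1$ with $H_1$ strictly
dominant and $s\to+\infty$, then $e^{-ib_p(H)}\Phi_p(\exp H)$ tends to a nonzero multiple
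of $t_jt_k^*$. So $\psi\neq0$.

By \eqref{Ad} and biinvariance, at points of $A$ the derivatives of $x_i$ in the
directions orthogonal to $\liea$ vanish. Let $\eta_i$ be the gradient of $x_i\circ\exp$
on $\liea$. Then \eqref{pearson} becomes $\partial_{\eta_i}\Phi_0=\Phi_0A_i(x)$, and hence
$$\partial_{\eta_i}\psi=(\tr A_i(x))\,\psi\qquad\text{on }\liea_\CC .$$
Near a point where $J\neq0$ the $\eta_i$ form a frame, so all first derivatives of $\psi$
are holomorphic multiples of $\psi$. If $\psi$ vanished at such a point it would vanish to
infinite order, which is impossible. This proves i). Since
$\det W(x(\exp H))=\psi(H)\overline{\psi(\bar H)}$, the zeros of $\det W$ in $\CC^r$ are
zeros of $\delta$, and ii) follows from the Nullstellensatz. Part iii) follows from
Schur's orthogonality relations and Theorem \ref{poly}.
\end{proof}

\section{The spherical functions in terms of Jacobi polynomials}\label{formula}

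Fix $p=(j,k)\in\cP$ and write $b=b_p$, $\pi=\pi_b$. Let $\{H_i\}$ be an orthonormal basis
of $\liea$. On functions $F$ from the regular part of $A$ to $\End_M(V_b)$ we consider the
first order operator
\begin{equation}\label{lax}
\cD F=\sum_{i=1}^r\pi(H_i)\,\partial_{H_i}F
-\sum_{\al\in R}\big(\pi(Z_\al)+\cot\al\;\pi(Y_\al)\big)\,[\pi(Z_\al),F].
\end{equation}
For a weight $\nu\neq b$ of $V_b$ put $\gamma_\nu=\frac12(c(b)-c(\nu))$, which is positive
by \eqref{ineq}.

\begin{thm}\label{closed}
Let $d\in\NN^r$ and $\ld=\mu(d)$. Then at every regular $a\in A$
$$\Phi_p^{b+\ld}(a)=T_j^b\,\pi(a)
\Bigg[\prod_{\nu\neq b}\frac{\gamma_\nu-\langle\ld,\nu\rangle-\cD}
{\gamma_\nu+\langle\ld,b-\nu\rangle}\,(\varphi_d\,I)\Bigg](a)\;(T_k^b)^*,$$
where $\nu$ runs over the distinct weights of $V_b$ other than $b$. All the denominators
are positive.
\end{thm}
\begin{proof}
The last assertion holds because $\ld$ is dominant and $\nu\le b$. Since $\varphi_d-x^d$ is
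a combination of monomials of weights $<\ld$, Theorem \ref{poly} gives
$\Phi_p^{b+\ld}=\Pi_{b+\ld}(\varphi_d\Phi_p)$. The entries of $\varphi_d\Phi_p$ are matrix
coefficients of $V_\ld\otimes V_b$. Therefore
\begin{equation}\label{proj}
\Phi_p^{b+\ld}=T_j^b\Bigg[\prod_{\nu\neq b}\frac{\Delta+c(\ld+\nu)}{c(\ld+\nu)-c(\ld+b)}
\,(\varphi_d\,\pi)\Bigg](T_k^b)^* ,
\end{equation}
and $c(\ld+\nu)-c(\ld+b)=-2(\gamma_\nu+\langle\ld,b-\nu\rangle)$.

Let $\cF$ be the space of smooth functions $F:G\to\End(V_b)$ such that
$$\Delta F=-c(\ld)F,\qquad F(k_1gk_2)=\pi(k_2)^{-1}F(g)\pi(k_2).$$
It contains $\varphi_dI$. The operator $\cD'F=\sum_s\pi(X_s)\,X_sF$ preserves $\cF$,
because $\Delta$ is central and $\sum X_s\otimes X_s$ is invariant. For $F\in\cF$ the
Leibniz rule gives $\Delta(\pi F)=\pi\,(2\cD'-c(b)-c(\ld))F$, that is,
$$\big(\Delta+c(\ld+\nu)\big)(\pi F)
=-2\,\pi\,\big(\gamma_\nu-\langle\ld,\nu\rangle-\cD'\big)F .$$
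In view of \eqref{proj} it remains to see that $\cD'=\cD$ at regular points $a$. For
$Z\in\liek$ we have $ZF=-[\pi(Z),F]$, and this vanishes at $a$ if $Z\in\liem$. By left
invariance $\Ad(a^{-1})Z_\al$ kills $F$ at $a$, so \eqref{Ad} gives
$Y_\al F=\cot\al\;Z_\al F$ there. Substituting in $\cD'$ we obtain \eqref{lax}.
\end{proof}

The transformation from $\varphi_d$ to $P_{d,p}$ can be reversed, as one expects of a
Darboux transformation.

\begin{cor}
Let $\Ld=b_p+\mu(d)$. The $q$-th entry of $WP_{d,p}$ is a linear combination of those
$\varphi_{d'}$ for which $\Ld-\mu(d')$ is a weight of $V_{b_q}$. Moreover $\varphi_d$ is
obtained from the $p$-th entry by applying a polynomial in $L$ of degree less than
$\dim V_{b_p}$.
\end{cor}
\begin{proof}
The $q$-th entry is $\tr(\Phi_q^*\Phi_p^\Ld)$, a biinvariant matrix coefficient of
$V_{b_q}^*\otimes V_\Ld$. This gives the first assertion. For $q=p$ its inner product with
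$\varphi_d$ is $\langle\Phi_p^\Ld,\varphi_d\Phi_p\rangle=\|\Phi_p^\Ld\|^2\neq0$. The other
$\varphi_{d'}$ which occur have $\mu(d')>\mu(d)$, so by \eqref{ineq} their eigenvalues for
$L$ differ from that of $\varphi_d$.
\end{proof}

\section{The bispectral property}\label{bispectral}

Let $P_d$ be the $N\times N$ matrix with columns $P_{d,p}$, and put $P_d=0$ if
$d\notin\NN^r$. As a function of $x$ it is an eigenfunction of $D$. It is also an
eigenfunction of $r$ difference operators in $d$.

\begin{thm}
For $i=1,\dots,r$ there are matrices $B_{i,\eps}(d)$ independent of $x$, with $\eps$ in a
finite subset of $\ZZ^r$ independent of $d$, such that
\begin{equation}\label{rec}
x_iP_d=\sum_\eps P_{d+\eps}\,B_{i,\eps}(d),\qquad d\in\NN^r .
\end{equation}
The entry $(q,p)$ of $B_{i,\eps}$ vanishes unless $b_q-b_p+\mu(\eps)$ is a weight of
$V_{\mu_i}$. When all the entries of $d$ are large enough, the $B_{i,\eps}(d)$ are given by
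rational functions of $d$.
\end{thm}
\begin{proof}
Everything but the last assertion follows from \eqref{pieri}. Fix $p$, and put
$\Ld=b_p+\mu(d)$ and $w(\eps,q)=b_q-b_p+\mu(\eps)$. By \eqref{D}, the coefficient of
$x^{d+\eps}e_q$ in $D(x^de_p)$ is a polynomial in $d$. By Theorem \ref{poly} it is $-c(\Ld)$
for $(\eps,q)=(0,p)$, and otherwise it vanishes unless $w(\eps,q)<0$.

Let $\nu_0$ be the lowest weight of $V_{\mu_i}$. The pairs $(\eps,q)$ with
$\nu_0-\mu_i\le w(\eps,q)\le0$ form a finite set, and for large $d$ all of them satisfy
$d+\eps\in\NN^r$. Let $u_{\eps,q}(d)$ be the coefficient of $x^{d+\eps}e_q$ in $P_{d,p}$. If
$w(\eps,q)<0$, the equation $(D+c(\Ld))P_{d,p}=0$ expresses
$$\big(c(\Ld)-c(\Ld+w(\eps,q))\big)\,u_{\eps,q}(d)$$
as a combination, with coefficients polynomial in $d$, of the $u_{\eps',q'}(d)$ with
$w(\eps,q)<w(\eps',q')\le0$. The factor on the left is a polynomial in $d$, positive by
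\eqref{ineq}. So all these $u_{\eps,q}$ are rational by induction.

Now compare the monomials of weights $\ge\Ld+\nu_0$ in column $p$ of \eqref{rec}. We get a
unitriangular linear system for the entries of the $B_{i,\eps}(d)$. Its size does not depend
on $d$, and its coefficients are rational in $d$.
\end{proof}

\section{Rank one and the matrix hypergeometric equation}\label{rankone}

Assume $r=1$. We write the positive restricted roots as $\al$ and $2\al$, with
multiplicities $m_\al\ge0$ and $m_{2\al}\ge1$, the spheres having $m_\al=0$. Then
$\mu_1=2\al$. Let $H_0\in\liea$ satisfy $\al(H_0)=1$, and put
$$a(t)=\exp tH_0,\qquad z=e^{it},\qquad y=\sin^2t=-\tfrac14(z-z^{-1})^2 .$$
The variable $y$ is an affine function of $x_1$, and $dm$ is a multiple of
$$y^{(m_\al+m_{2\al}-1)/2}(1-y)^{(m_{2\al}-1)/2}\,dy,\qquad0<y<1 .$$

Theorem \ref{poly} does not say that $P_d$ has degree $d$, because monomials of lower weight
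may have higher degree in other entries. We correct this by changing the basis of $E(V)$.

\begin{thm}\label{classical}
For every $V$ there is a basis $\Psi_0=(\Psi_1,\dots,\Psi_N)$ of $E(V)$ over $\CC[y]$ with
the following properties.
\begin{enumerate}
\item[i)] There are constant matrices $C_0,C_1,C_2$ such that
$$\Delta(\Psi_0Q)=4|\al|^2\,\Psi_0\big(y(1-y)Q''+(C_0-yC_1)Q'-C_2Q\big).$$
\item[ii)] The matrix polynomial $\widetilde W=(\tr\Psi_q^*\Psi_p)$ is positive definite on
$(0,1)$, and its determinant is a constant times a product of powers of $y$ and $1-y$.
\item[iii)] There are $N\times N$ matrix polynomials $\widetilde Q_d$ of degree $d$, with
nonsingular leading coefficients and orthonormal for $\widetilde W\,dm$, such that each
column of $\Psi_0\widetilde Q_d$ lies in a single $E_\Ld$. The columns lying in $E_\Ld$ form
a basis of it.
\item[iv)] The matrices $C_0+n$, $n\in\NN$, are invertible. A column $Q$ of $\widetilde Q_d$
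belonging to $E_\Ld$ is the terminating matrix hypergeometric series $Q=\sum_ny^nq_n$ with
\begin{equation}\label{series}
q_{n+1}=\frac{(C_0+n)^{-1}}{n+1}
\Big(n(C_1+n-1)+C_2-\frac{c(\Ld)}{4|\al|^2}\Big)q_n .
\end{equation}
\end{enumerate}
\end{thm}

By iii) the $\widetilde Q_d$ satisfy a three term recursion relation. We need some
preparation for the proof.

The weight $\mu_1$ is trivial on $a(\pi)$. Since the characters trivial on $\TT\cap K$ form
$\ZZ\Gamma$, we get $a(\pi)\in M$ and $a(2\pi)=e$. Thus the \emph{level} $\Ld(H_0)$ of a
dominant weight is an integer, and for $\Phi\in E(V)$ the function $\Phi(a(t))$ is a Laurent
polynomial in $z$. A dominant weight is determined by its class and its level. Define
$$V^{(\ell)}=\sum_{\Ld(H_0)\le\ell}\ \sum_{T\in\Hom_K(V_\Ld,V)}T(V_\Ld^\tp).$$
This is an increasing filtration of $V$ by $M$-submodules. It is exhaustive because the
$t_jt_k^*$ span $\End_M(V)$. Let $V[\ell]$ be the orthogonal complement of $V^{(\ell-1)}$ in
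$V^{(\ell)}$. The element $a(\pi)$ acts on it by $(-1)^\ell$.

\begin{lem}\label{transv}
For $\beta\in R$, the operator $\tau(Z_\beta)$ maps $V[\ell]$ into the sum of the $V[\ell']$
with $|\ell'-\ell|\le\beta(H_0)$.
\end{lem}
\begin{proof}
As $\tau(Z_\beta)$ is skew Hermitian, it is enough to show that it maps $V^{(\ell)}$ into
$V^{(\ell+\beta(H_0))}$. Let $\cF_\ell$ be the space of representative functions $F:G\to V$
with
$$F(kg)=\tau(k)F(g),\qquad\lien F=0,\qquad H_0F=i\ell F .$$
It is spanned by the functions $T\pi_\Ld(g)v$ with $v\in V_\Ld^\tp$ and $\Ld$ of level $\ell$.
So $V^{(\ell)}$ is spanned by the values at $e$ of the elements of the $\cF_k$, $k\le\ell$.

Suppose first that $\beta$ is the indivisible positive root. Let
$\lieg_{\pm\beta}\subset\lieg_\CC$ be the root spaces and put $f=f_1$. This function is killed
by $\liem+\lien$, and $H_0f=2if$. So there are bases $\{X_s^\pm\}$ of $\lieg_{\pm\beta}$ with
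$X_s^+X_{s'}^-f=[X_s^+,X_{s'}^-]f=\delta_{ss'}f$. For $F\in\cF_\ell$ and $X\in\lieg_{-\beta}$
put
$$F'=f\cdot XF-\sum_s(X_s^-f)\cdot[X_s^+,X]F .$$
The functions $[X_s^+,X]F$ are killed by $\lien$, because
$[X_s^+,X]\in\liem_\CC+\liea_\CC$. It follows that $X_s^+F'=0$ for all $s$. Since
$\lieg_\beta$ generates $\lien$, we get $F'\in\cF_{\ell+2-\beta(H_0)}$.

Now $\theta X\in\lien$ and $X+\theta X\in\liek_\CC$, so $(XF)(e)=\tau(X+\theta X)F(e)$.
Likewise $(X_s^-f)(e)=0$. Therefore
$$F'(e)=f(e)\,\tau(X+\theta X)F(e),\qquad f(e)\neq0 .$$
The vector $Z_\beta$ is of the form $X+\theta X$, and $2-\beta(H_0)\le\beta(H_0)$. This settles
the indivisible root. If $m_\al>0$, then $\lieg_{-2\al}=[\lieg_{-\al},\lieg_{-\al}]$. So each
$Z_{2\al}$ is, modulo $\liem$, a combination of brackets of two vectors $Z_\al$, and the
remaining case follows.
\end{proof}

Put
$$\cH_k=\bigoplus_{\max(\ell,\ell')=k}\Hom(V[\ell],V[\ell']).$$
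For an $M$-type $\sigma$ let $\cH_k(\sigma)$ be the space of $M$-maps in $\cH_k$ which vanish on
all isotypic components other than that of $\sigma$. Then
$\End_M(V)=\bigoplus_{k,\sigma}\cH_k(\sigma)$.

Let $\Ld$ have level $\ell$ and let $\sigma=V_\Ld^\tp$. For $\Phi\in E_\Ld$ the Laurent
polynomial $\Phi(a(t))$ has degree at most $\ell$ in $z$; we call the coefficient of $z^\ell$
the \emph{top} of $\Phi$. By Lemma \ref{top} and \eqref{cartan}, restriction identifies
$\Hom_K(V_\Ld,V)$ with $\Hom_M(\sigma,V^{(\ell)})$. Hence the top defines an isomorphism
\begin{equation}\label{topiso}
E_\Ld\longrightarrow\bigoplus_{k\le\ell}\cH_k(\sigma).
\end{equation}

Let $\cL_d$ be the space of those $\Phi\in E(V)$ such that, for every $k$, the component of
$\Phi(a(t))$ in $\cH_k$ has degree at most $k+2d$ in $z$.

\begin{lem}\label{lattice}
If $\Ld$ has level $\ell=k+2d$ and the top of $\Phi\in E_\Ld$ lies in $\cH_k$, then
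$\Phi\in\cL_d$.
\end{lem}
\begin{proof}
Write $\Phi(a(t))=\sum_{n\ge0}S_nz^{\ell-n}$. It is enough to prove that
$S_n\in\bigoplus_{k'\ge k-n}\cH_{k'}$, which we do by induction on $n$.

Expand \eqref{radial} in powers of $z^{-1}$. If $h=\beta(H_0)$, then
$$\cot\beta=i+O(z^{-2h}),\qquad\frac1{\sin^2\beta}=O(z^{-2h}),\qquad
\frac{\cos\beta}{\sin^2\beta}=O(z^{-h}).$$
By Lemma \ref{transv} the map $S\mapsto\tau(Z_\beta)S\tau(Z_\beta)$ lowers the index $k'$ by at
most $h$, while left or right multiplication by $\tau(Z_\beta)^2$ lowers it by at most $2h$. So
each term of order $z^{-s}$ in \eqref{radial} lowers the index by at most $s$.

Let $\sigma'$ be an $M$-type with highest weight $\chi$ on $\liet_M$, let $S_n(\sigma')$ be the
corresponding block of $S_n$, and put $\Ld'=\chi+(\ell-n)\al$. The terms of order zero in
\eqref{radial} act on $S_n(\sigma')z^{\ell-n}$ by the scalar $-c(\Ld')$. Thus the equation
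$\Delta\Phi=-c(\Ld)\Phi$ and the induction hypothesis give
$$\big(c(\Ld)-c(\Ld')\big)S_n(\sigma')\in\bigoplus_{k'\ge k-n}\cH_{k'} .$$
The map $S_n$ factors through the subspace of $V_\Ld$ of $\liea$-weight $(\ell-n)\al$. So if
$S_n(\sigma')\neq0$, then $\Ld'$ is a weight of $V_\Ld$. For $n>0$ it is different from $\Ld$,
and $c(\Ld)\neq c(\Ld')$ by \eqref{ineq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classical}]
We first determine the spaces $\cL_d$. Let $0\neq\Phi\in E(V)$, and let $\ell$ be the largest
level of a weight $\Ld$ with $\Pi_\Ld\Phi\neq0$. The weights of this level have different
$M$-types. So by \eqref{topiso} the coefficient of $z^\ell$ in $\Phi$ is a nonzero element of
$\bigoplus_{k\le\ell}\cH_k$. This shows that $\cL_{-1}=0$.

From $\Phi(a(t+\pi))=\tau(a(\pi))\Phi(a(t))$ we see that the component of $\Phi$ in $\cH_k$
contains only powers of $z$ of the parity of $k$. Taking for each $k$ the coefficient of
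$z^{k+2d}$ in this component, we get an injective map
\begin{equation}\label{lead}
\cL_d/\cL_{d-1}\longrightarrow\End_M(V).
\end{equation}
Hence $\dim\cL_d\le(d+1)N$.

On the other hand, if $\cH_k(\sigma)\neq0$ there is a dominant weight $\Ld$ of level $k$ with
$V_\Ld^\tp=\sigma$. For $0\le n\le d$, \eqref{topiso} and Lemma \ref{lattice} give a subspace
of $E_{\Ld+n\mu_1}\cap\cL_d$ whose tops fill $\cH_k(\sigma)$. As $k$, $\sigma$ and $n$ vary,
these subspaces are independent, and their dimensions add up to $(d+1)N$. Therefore they span
$\cL_d$. In particular $\cL_d$ is stable under all the projections $\Pi_\Ld$, and so under
$\Delta$.

Multiplication by $y$ maps $\cL_d$ into $\cL_{d+1}$, and it multiplies the image under
\eqref{lead} by $-\frac14$. By counting dimensions,
$$\cL_d=\cL_0\oplus y\cL_0\oplus\dots\oplus y^d\cL_0 .$$
Since $E(V)=\bigcup_d\cL_d$, any basis $\Psi_0$ of $\cL_0$ is a basis of $E(V)$ over $\CC[y]$,
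and $\cL_d$ corresponds to the vector polynomials of degree at most $d$.

As in \eqref{D}, in this basis $\Delta$ is a second order operator with polynomial coefficients
and leading coefficient $4|\al|^2y(1-y)$. It does not raise degrees, and this proves i). The
bases $\Psi_0$ and $\Phi_0$ differ by a polynomial matrix with constant nonzero determinant,
and $\delta=4y(1-y)$. So ii) follows from Theorem \ref{weight}.

The $\Pi_\Ld$ are orthogonal projections, so they also preserve the orthogonal complement of
$\cL_{d-1}$ in $\cL_d$. This complement therefore has an orthonormal basis in which each vector
lies in a single $E_\Ld$. Taking these vectors as the columns of $\Psi_0\widetilde Q_d$ we obtain
iii).

For iv), comparing powers of $y$ in the equation $\Delta(\Psi_0Q)=-c(\Ld)\Psi_0Q$ gives
\eqref{series}, provided that $C_0+n$ is invertible. Suppose this fails, let $n$ be the largest
integer for which it does, and let $(C_0+n)v=0$ with $v\neq0$. Put $q_0=\dots=q_n=0$ and
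$q_{n+1}=v$, and define the remaining $q_m$ by \eqref{series}. The resulting series $Q$ converges
near the regular singular point $y=0$. Then $\Phi=\Psi_0Q$ is a nonzero analytic eigenfunction of
$\Delta$ near $K$, and it is divisible by $y$.

Consider the lowest homogeneous term of the Taylor series of $\Phi(\exp Y)$, $Y\in\liep$. In these
coordinates $\Delta$ is the Euclidean Laplacian of $\liep$ plus terms which lower the order of
vanishing by at most one. So this lowest term is harmonic. It is also divisible by $|Y|^2$, because
$y=|\al|^2|Y|^2+\cdots$. No nonzero harmonic polynomial is divisible by $|Y|^2$, and this
contradiction completes the proof.
\end{proof}

\end{document}
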